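# Highest powers of π at all post-Newtonian orders for extreme mass ratio binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form, to all orders, the terms of highest transcendental weight in the post-Newtonian expansions of the redshift, spin-precession and quadrupolar tidal invariants of a point mass on a circular orbit around a Schwarzschild black hole. These expansions were previously known to 21.5 post-Newtonian order. At integer relative order $n$ the term is a rational multiple of $\pi^{2\lfloor n/3\rfloor}$, generated by the infinite sum over multipoles. We show that it is fixed by the second post-Newtonian summand near $\ell=-\frac12,0,\frac12$, where the first correction to the renormalised angular momentum is singular. The familiar $41\pi^2/32$ is the first member of a sequence built from the Taylor coefficients of two Legendre functions of half-integer degree.

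## I. Introduction

At first order in the mass ratio, the conservative dynamics of a circular binary is described by a few gauge invariant functions of $y=(M\Omega)^{2/3}$. Here $M$ is the black hole mass and $\Omega$ the orbital frequency. Their post-Newtonian (PN) expansions can be computed with the series of Mano, Suzuki and Takasugi (MST) [1], following Bini and Damour [2–4]. Kavanagh, Ottewill and Wardell (KOW) [5] reached 21.5PN order for the redshift $\Delta U$, the spin precession $\Delta\psi$, and the tidal eigenvalues $\Delta\lambda_{1,2,3}$ and $\Delta\lambda^B$. High-precision numerical calculations agree with their results [6,7].

Some terms are also known to all orders. Johnson-McDaniel, Shah and Whiting [6] predicted leading-logarithm sequences in the redshift. Blanchet, Foffa, Larrouturou and Sturani [8] derived the leading logarithms of the binding energy, and Munna and Evans [9] studied logarithmic sequences for eccentric orbits. Each such term comes from finitely many multipoles.

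The non-logarithmic terms of integer order need every multipole. Bini and Damour observed that the large-$\ell$ summand is rational in $\ell$, and summed it by partial fractions [2]. In the redshift they found $\pi^2$ at order $y^4$, $\pi^4$ at $y^7$ and $\pi^6$ at $y^{10}$ [2–4]. To our knowledge, such terms have been obtained only one order at a time.

In this work we determine the highest power of $\pi$ at all orders for the six invariants of KOW. The simplest case of our result is that the coefficient of $y^{3k+1}$ in $\Delta U$ equals

$$
\binom{2k}{k}(4^k-1)\,\zeta(2k)\left[\Big(\frac{347}{32}\Big)^k e_k\big(-\tfrac14\big)+2\Big(\frac{225}{64}\Big)^k e_k\big(\tfrac34\big)\right] \tag{1.1}
$$

plus terms of lower transcendental weight. Here $e_k(J)=(-\partial_\phi^2)^kP_\ell(\cos\phi)|_{\phi=0}$, with $J=\ell(\ell+1)$. For $k=1$, Eq. (1.1) gives $(675-347)\pi^2/256=41\pi^2/32$. We determine this highest term at each order, and not the whole coefficient.

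Our method uses the relation between the renormalised angular momentum $\nu$ and monodromy [10,11]. A related reduction of a partial-wave sum to residues at integer and half-integer $\ell$ appears in recent work on gravitational Compton scattering [12].

The paper is arranged as follows. Section II treats the homogeneous solutions and Sec. III the metric perturbation. Section IV performs the mode sum. Section V states and proves the main result and compares it with published coefficients, and Sec. VI concludes. The appendices hold the explicit algebra.

We follow the conventions of KOW, set $G=c=M=1$ where convenient, and omit the overall factor of the mass ratio. With $\omega=m\Omega$ we write

$$
\begin{gathered}
x=M/r,\quad z=\omega r,\quad \epsilon=2M\omega,\quad f=1-2x,\quad g=1-3x,\quad \vartheta=r\partial_r,\\
p=J/2,\quad \lambda=p-1,\quad \kappa=\lambda p,\quad \Lambda=\lambda+3x,\quad T=4J-3,\quad T'=4J-15 .
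\end{gathered}
$$

On the orbit $r=r_0$ we have $x=y$, $z^2=m^2y$ and $\epsilon^2=4m^2y^3$. As in KOW, the PN coefficients are defined by expanding each mode and then summing.

We assign weight 1 to $\pi$, Euler's constant $\gamma$, $\ln y$ and logarithms of integers, and weight $s$ to $\zeta(s)$. Weights add under multiplication. They refer to formal monomials, so no algebraic independence is assumed.

## II. Homogeneous solutions of the Regge-Wheeler equation

Let $\mathring X=f\vartheta X$ and $v=(X,\mathring X)^{\mathsf T}$. The Regge-Wheeler equation is

$$
\vartheta v=\begin{pmatrix}0&1/f\\ J-6x-z^2/f&1\end{pmatrix}v . \tag{2.1}
$$

For two independent solutions define

$$
\mathcal G[v,w]=\big(\ell+\tfrac12\big)\frac{vw^{\mathsf T}+wv^{\mathsf T}}{\det(w,v)}, \tag{2.2}
$$

which does not depend on their normalisation. Averaged over the two sides of the orbit, the physical modes depend on the radial functions only through $\mathcal G^{\rm ret}=\mathcal G[v_{\rm in},v_{\rm up}]$.

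### A. Large $\ell$ solutions

For $2\ell\notin\mathbb Z$, the ansatz of KOW can be written as

$$
X_+=r^{\nu+1}\sum_{a,b\ge0}c_{ab}\,x^az^{2b},\qquad c_{00}=1,\qquad c_{2b,b}=0\ \ (b>0).
$$

Equation (2.1) determines $c_{ab}$ recursively, with divisor $(2b-a)(2\ell+1+2b-a)$. The monomials with $a=2b$ instead determine $\nu$, with divisor $2\ell+1$. All coefficients are therefore rational functions of $\ell$ over $\mathbb Q$. In particular [1,2],

$$
\nu=\ell+\nu_2\epsilon^2+O(\epsilon^4),\qquad \nu_2=-\frac{15J^2+13J+24}{2(2\ell+1)JT}. \tag{2.3}
$$

The solution $X_-$ follows from $\ell\to-\ell-1$. The matrix $\mathcal G=\mathcal G[v_+,v_-]$ is invariant under this reflection.

To control the poles in $\ell$, scale $r_0$ to 1, so that $M=y$ and $\omega^2=m^2y$. Regard $J$, $y$ and $m^2$ as independent complex variables with $|y|<1/3$. Let $\mathcal M$ transport solutions of (2.1) once around $|r|=1$.

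The matrix $\mathcal M$ is holomorphic in these variables and has determinant 1. Its Dyson series shows that its Taylor coefficients in $y$ are entire in $J$ and polynomial in $m^2$. Its trace is unchanged by rescaling $r$, so the trace depends only on $J$ and $\epsilon^2$.

The vectors $v_\pm$ are eigenvectors of $\mathcal M$ with eigenvalues $e^{\pm2\pi i\nu}$. With $E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, the difference of the two spectral projectors is $\mathcal GE/(\ell+\frac12)$. Hence

$$
\mathcal G=\big(\ell+\tfrac12\big)\frac{(\mathcal M-\mathcal M^{-1})E^{-1}}{2i\sin2\pi\nu}. \tag{2.4}
$$

Every pole in $\ell$ thus comes from one scalar denominator. We write

$$
\Sigma\equiv\frac{\sin2\pi\ell}{\sin2\pi\nu}=\sum_{s\ge0}\sigma_s(\ell)\,(m^2y^3)^s .
$$

**Lemma 1.** *The poles of $\sigma_s$ lie at points $\ell_0\in\frac12\mathbb Z$. Put $\delta=\ell-\ell_0$. If $\nu_2$ is regular at $\ell_0$, the pole has order at most $s$. Otherwise*

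$$
\sigma_s=\binom{2s}{s}\Big(-\frac{2\nu_2}{\delta}\Big)^s+O(\delta^{2-2s}). \tag{2.5}
$$

*Proof.* We have

$$
\sin^22\pi\nu=1-\tfrac14(\operatorname{tr}\mathcal M)^2=\sin^22\pi\ell+\sum_{s\ge1}d_s(\ell)\epsilon^{2s},
$$

with every $d_s$ entire and $d_1=2\pi\nu_2\sin4\pi\ell$. Therefore

$$
\Sigma=\Big[1+4\pi\nu_2\cot(2\pi\ell)\,\epsilon^2+\sum_{s\ge2}\frac{d_s\,\epsilon^{2s}}{\sin^22\pi\ell}\Big]^{-1/2}.
$$

The terms with $s\ge2$ have at most double poles. If $\nu_2$ is regular, the $\epsilon^2$ term has at most a simple pole, and the first claim follows.

If $\nu_2$ has its simple pole at $\ell_0$, the $\epsilon^2$ term has a double pole. Any contribution to $\sigma_s$ containing a $d_{s'}$ with $s'\ge2$ then has order at most $2s-2$. The remaining contribution gives (2.5), because $2\pi\cot2\pi\ell=\delta^{-1}(1+O(\delta^2))$. ∎

By reflection we need only consider $\ell_0\ge-\frac12$. In this range $\nu_2$ has three poles, at which

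$$
-\frac{2\nu_2}{\delta}=\frac1{\delta^2}\times
\begin{cases}
\frac{347}{32}\,\big(1+O(\delta^2)\big), & \ell_0=-\frac12,\\[2pt]
-8\,\big(1-\frac98\delta+O(\delta^2)\big), & \ell_0=0,\\[2pt]
\frac{225}{64}\,\big(1-\frac{3353}{1350}\delta+O(\delta^2)\big), & \ell_0=\frac12 .
\end{cases} \tag{2.6}
$$

### B. Low $\ell$ solutions

The low multipoles also produce powers of $\pi$, so we must bound their weight. For integer $\ell\ge2$ we use three published facts ([1,2] and Sec. II of [5]).

1. For $m\ne0$, each of $X_{\rm in}$ and $X_{\rm up}$ is a sum of two MST series with monodromies $e^{\pm2\pi i\nu}$. In KOW these are the $\overline F_{1,2}$ and $\overline U_{1,2}$ series. The MST coefficients and $\nu$ have expansions in $\epsilon$ over $\mathbb Q(i)$, and finitely many terms contribute at each order in $y$.
2. Up to normalisation, $v_{\rm in}=(1,\ell+1)^{\mathsf T}+O(y)$ and $v_{\rm up}=(1,-\ell)^{\mathsf T}+O(y)$.
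3. Through any fixed order in $y$, $\mathcal G^{\rm ret}=\mathcal G$ for all sufficiently large $\ell$.

Let $\mathcal F$ be the ring of series $\sum_{n\ge0}a_ny^{n/2}$ in which $a_n$ is a $\mathbb Q(i)$-linear combination of monomials of weight at most $n/3$.

**Lemma 2.** *For integer $\ell\ge2$ and $|m|\le\ell$, each entry of $\mathcal G^{\rm ret}$ lies in $\mathbb Q(i)[[y^{1/2}]]+y^{5/2}\mathcal F$.*

*Proof.* For $m=0$, $X_{\rm in}$ is a polynomial and $X_{\rm up}$ is a hypergeometric series in $x$ with rational coefficients, so the claim holds.

Let $m\neq0$ and $\Delta\nu=\nu-\ell=O(y^3)$. In each MST series, the gamma functions of any term are rational multiples of those of the zeroth term. Factoring out the latter gives

$$
v_{\rm in}\propto u_++\alpha\chi_{\rm in}u_-,\qquad v_{\rm up}\propto u_-+\beta\chi_{\rm up}u_+ .
$$

Here $u_\pm$ are the eigenvectors of $\mathcal M$ with first component 1. The quantities $u_\pm$, $\alpha$ and $\beta$ are Laurent series in $y^{1/2}$ over $\mathbb Q(i)$, and

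$$
\chi_{\rm in}=Q_1^2Q_2\,(2y)^{2\Delta\nu},\qquad \chi_{\rm up}=Q_1Q_2\,(-2iz)^{2\Delta\nu},
$$

$$
Q_1=\frac{\Gamma(1+\Delta\nu-i\epsilon)}{\Gamma(1-\Delta\nu-i\epsilon)},\qquad Q_2=\frac{\Gamma(1-2\Delta\nu)}{\Gamma(1+2\Delta\nu)} .
$$

Expand $\ln\chi$ using $\ln\Gamma(1+t)=-\gamma t+\sum_{s\ge2}\zeta(s)(-t)^s/s$. Every term contains a factor $\Delta\nu$, so a term of weight $s$ is $O(y^{3(s+1)/2})$. Thus $\chi_{\rm in},\chi_{\rm up}\in1+y^{3/2}\mathcal F$.

At our integer $\ell$, a divisor in the recursion for $c_{ab}$ vanishes only if $|2b-a|=2\ell+1\ge5$, which requires $a+b\ge4$. So $\mathcal G$ is regular at this $\ell$ through order $y^3$. Multiplying (2.4) by $\sin2\pi\nu$ and letting $\ell$ tend to the integer gives

$$
\mathcal M-\mathcal M^{-1}=4\pi i\nu_2\epsilon^2\left[\frac{\mathcal G|_{y=0}\,E}{\ell+\frac12}+O(y)\right].
$$

Here $\nu_2\ne0$, and the leading matrix in the bracket has eigenvalues $\pm1$. It follows that $u_+=(1,\ell+1)^{\mathsf T}+O(y)$ and $u_-=(1,-\ell)^{\mathsf T}+O(y)$. Fact 2 then gives $\alpha,\beta=O(y)$.

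Consequently $\alpha\chi_{\rm in}\in\alpha+y^{5/2}\mathcal F$, and likewise for $\beta\chi_{\rm up}$. The denominator of (2.2) is $(1-\alpha\beta\chi_{\rm in}\chi_{\rm up})\det(u_-,u_+)$, which is a unit in $\mathcal F$. Setting both $\chi$ to 1 therefore changes $\mathcal G^{\rm ret}$ only by an element of $y^{5/2}\mathcal F$, and leaves a series over $\mathbb Q(i)$. ∎

## III. Reconstructed metric perturbation

The even-parity metric in Sec. III of KOW has the denominator $D=\kappa^2+9M^2\omega^2$. Expanding $1/D$ in $y$ would appear to create poles of high order at $\ell=0$ and $\ell=1$. We now show that it does not.

Define the linear functionals

$$
\begin{aligned}
Z&=\Lambda\mathring X+\Big(3xf+\frac{\kappa\Lambda}{3x}\Big)X, &
\mathcal K&=-pZ+\frac{D}{3x}X,\\
\mathcal H_1&=-(p-3x)Z+\frac{D}{3x}X, &
\mathcal H&=\frac{\kappa(p-3x)}{3x}Z-\frac{D}{3x}\Big[\mathring X+\frac{(p-3x)\Lambda}{3x}X\Big].
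\end{aligned} \tag{3.1}
$$

Since $D=\kappa^2+9x^2z^2$, the negative powers of $x$ cancel in $\mathcal K$, $\mathcal H_1$ and $\mathcal H$. Their coefficients are polynomials in $x$, $z^2$ and $p$. Also put $\mathcal S=\mathcal H-y\mathcal K$ at $r=r_0$, and $\mathcal O=fX+\mathring X$.

For $r<r_0$, the expressions of KOW become

$$
\begin{gathered}
h_{tt}=f^2h_{rr}=\frac Cr\,\mathcal H,\qquad h_{tr}=\frac{i\omega C}{f}\,\mathcal H_1,\qquad h_{\theta\theta}=\frac{h_{\phi\phi}}{\sin^2\theta}=-Cr\,\mathcal K,\\
h_{t\phi}=-C_o\,\mathcal O\,\sin\theta\,Y_{,\theta},\qquad h_{r\phi}=\frac{i\omega r}{f}\,C_oX\sin\theta\,Y_{,\theta},
\end{gathered} \tag{3.2}
$$

with the functionals applied to $X_{\rm in}$. The components $h_{t\theta}$ and $h_{r\theta}$ follow on replacing $\sin\theta\,Y_{,\theta}$ by $-imY/\sin\theta$. The amplitudes are

$$
C=-Y\left[\frac{8\pi Y^*\,\mathcal S[X_{\rm up}]}{\kappa D\,rf\sqrt g\;\mathcal W}\right]_{\rm orbit},\qquad
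C_o=\left[\frac{4\pi\sqrt y\;Y^*_{,\theta}\,\mathcal O[X_{\rm up}]}{\kappa\,rf\sqrt g\;\mathcal W}\right]_{\rm orbit},
$$

where $Y=Y_{\ell m}$ and $\mathcal W=-\det(v_{\rm up},v_{\rm in})/(rf)$ is the Wronskian.

Regard the functionals as row vectors acting on $v$. All six invariants will be built from five scalars, evaluated on the orbit:

$$
\begin{gathered}
U_e=\frac{\mathcal S\mathcal G\mathcal S^{\mathsf T}}{\kappa D},\qquad
A_e=\frac{\mathcal H_1\mathcal G\mathcal S^{\mathsf T}}{\kappa D},\qquad
K_e=\frac{\mathcal K\mathcal G\mathcal S^{\mathsf T}}{\kappa D},\\
U_o=\frac{\mathcal O\mathcal G\mathcal O^{\mathsf T}}{\kappa},\qquad
A_o=\frac{(1,0)\,\mathcal G\mathcal O^{\mathsf T}}{\kappa}.
\end{gathered} \tag{3.3}
$$

For the physical modes, $\mathcal G$ is replaced by $\mathcal G^{\rm ret}$.

**Lemma 3.** *Each scalar in (3.3) has the form*

$$
\Sigma\;\frac{\ell+\frac12}{\kappa\sin2\pi\ell}\sum_{i\ge0}N_i\,y^i, \tag{3.4}
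$$

*with $N_i$ entire in $\ell$ and polynomial in $m^2$.*

*Proof.* For $U_o$ and $A_o$ this is Eq. (2.4). For the other three we must show that $D$ divides

$$
N_{\mathcal B}=\mathcal B(\mathcal M-\mathcal M^{-1})E^{-1}\mathcal S^{\mathsf T},\qquad \mathcal B\in\{\mathcal S,\mathcal H_1,\mathcal K\}.
$$

Suppose $D=0$ and $y\ne0$. The Regge-Wheeler equation then has the algebraically special solution [13]

$$
X_*=\Lambda\,e^{-\kappa r/3M}(r-2M)^{-2\kappa/3},\qquad Z[X_*]=0 .
$$

Its vector $v_*$ is an eigenvector of $\mathcal M$. By (3.1), both $\mathcal B$ and $\mathcal S$ annihilate $v_*$. Since $E$ is antisymmetric, $E^{-1}\mathcal S^{\mathsf T}$ is a multiple of $v_*$. Therefore $N_{\mathcal B}=0$.

For $y\ne0$ we have $\partial D/\partial m^2=9y^3\neq0$, so the zero of $D$ is simple. The quotient $N_{\mathcal B}/D$ is thus holomorphic away from the set $\kappa=y=0$. That set has codimension two, so the quotient is holomorphic everywhere. Its Taylor coefficients are polynomial in $m^2$ by induction, using $D=\kappa^2+9m^2y^3$. ∎

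## IV. Regularized calculation of gauge-invariant quantities

### A. Modes of the invariants

On the equator, put

$$
w^e=\frac{4\pi|Y|^2}{2\ell+1},\qquad w^o=\frac{4\pi|Y_{,\theta}|^2}{2\ell+1}.
$$

The two-sided average of the $(\ell,m)$ mode of an invariant $I$ is $w^eI^e+w^oI^o$. We write this as $I=[I^e;I^o]$. Substitution of (3.2) into the definitions gives (see Appendix A)

$$
\begin{aligned}
\Delta U&=y\,g^{-2}\,[\,U_e\,;\ yU_o\,],\\
\Delta\psi&=y\Big[\frac{(p-m^2)A_e+yU_e/g}{f}\,;\ \Big(\frac{m^2y}{f}-\lambda\Big)A_o-\frac{1-4y}{g}\,U_o\Big],\\
\Delta\lambda_2&=y^2g^{-1/2}\big(2y+g(J-m^2)\big)\,\Delta U,\\
\Delta\lambda_3&=y^2g^{1/2}\big(2y+gm^2/f\big)\,\Delta U-2y^3g^{-1/2}\Delta\psi,\\
\Delta\lambda^B&=\frac{y^{5/2}}{\sqrt{fg}}\Big\{\big(g(m^2-J)-1+y\big)\Delta U-g\,\Delta\psi\\
&\qquad\qquad+y\big[(J-m^2-1)K_e\,;\ y(m^2-\lambda)A_o-pU_o\big]\Big\}.
\end{aligned} \tag{4.1}
$$

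The vacuum tidal tensor is trace-free, so $\Delta\lambda_1=-\Delta\lambda_2-\Delta\lambda_3$.

For generic $\ell$ we expand $I=y^{n_0}\sum_{n\ge0}I_ny^n$. The leading power is $n_0=1$ for $\Delta U$ and $\Delta\psi$, $n_0=3$ for $\Delta\lambda_{1,2,3}$, and $n_0=7/2$ for $\Delta\lambda^B$. Appendix B gives the explicit expansions that determine $I_0$, $I_1$ and $I_2$.

### B. Sum over $m$

The addition theorem, and its mixed second derivative in the two polar angles, give

$$
\begin{aligned}
\sum_mw^em^{2k}&=e_k(J)=(-\partial_\phi^2)^kP_\ell(\cos\phi)\big|_{\phi=0},\\
\sum_mw^om^{2k}&=o_k(J)=(-\partial_\phi^2)^kP'_\ell(\cos\phi)\big|_{\phi=0}.
\end{aligned} \tag{4.2}
$$

These are polynomials in $J$ over $\mathbb Q$. All of them except $e_0=1$ are divisible by $J$, because $P_0=1$.

We write $\langle\,\cdot\,\rangle$ for the sum over $m$ and parity. It replaces $m^{2i}$ by $e_i$ in the even part and by $o_i$ in the odd part. The large-$\ell$ summand at relative order $y^n$ is $R_n(\ell)=\langle I_n\rangle$. It is rational over $\mathbb Q$, is invariant under $\ell\to-\ell-1$, and has poles only in $\frac12\mathbb Z$.

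### C. Sum over $\ell$

The regularization in Sec. IV of KOW subtracts the polynomial part of $R_n$. Choose an integer $N$ beyond all poles of $R_n$ and large enough for fact 3 to apply. Up to a rational number, the PN coefficient is the sum of two pieces:

- the contribution of the modes with $\ell<N$;
- the sum over $\ell\ge N$ of the principal parts of $R_n$.

By reflection, a term $(\ell-\ell_0)^{-i}$ with $\ell_0>-\frac12$ is accompanied by $(-1)^i(\ell+1+\ell_0)^{-i}$. For odd $i$ this pair telescopes to a rational number, because $2\ell_0+1$ is an integer. At $\ell_0=-\frac12$ only even powers occur.

A term $\delta^{-2s}$, together with its mirror image, therefore contributes a rational number plus

$$
\begin{cases}
(4^s-1)\zeta(2s),&\ell_0=-\frac12,\\
2(4^s-1)\zeta(2s),&\ell_0=\frac12,\frac32,\dots,\\
2\zeta(2s),&\ell_0=0,1,\dots
\end{cases} \tag{4.3}
$$

## V. Results

### A. The highest power of π

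For $j=0,1,2$ and $k\ge1$, define

$$
W_{j,k}(J)=\langle m^{2k}I_j\rangle .
$$

By (4.1), (4.2) and Appendix B, this is an explicit rational function of $J$. It is regular at $J=-\frac14$ and has at most simple poles at $J=0,\frac34,2$. At $a=0$ and $a=\frac34$, write

$$
W_{j,k}=\frac{\rho_a}{J-a}+\varphi_a+O(J-a).
$$

**Theorem.** *Let $I$ be any of $\Delta U$, $\Delta\psi$, $\Delta\lambda_1$, $\Delta\lambda_2$, $\Delta\lambda_3$, $\Delta\lambda^B$. Let $k\ge2$ and $j\in\{0,1,2\}$. The coefficient of $y^{n_0+3k+j}$ in $I$, including its logarithmic terms, is $t_{j,k}\,\pi^{2k}$ plus a rational combination of monomials of weight at most $2k-1$. The rational number $t_{j,k}$ is given by*

$$
\boxed{\begin{aligned}
t_{j,k}\,\pi^{2k}=\binom{2k}{k}\zeta(2k)\bigg\{&(4^k-1)\Big(\frac{347}{32}\Big)^kW_{j,k}\big(-\tfrac14\big)\\
&+2(4^k-1)\Big(\frac{225}{64}\Big)^k\Big(\varphi_{3/4}-\frac{3353k+675}{2700}\,\rho_{3/4}\Big)\\
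&+2(-8)^k\Big(\varphi_0-\frac{9k+8}{8}\,\rho_0\Big)\bigg\}.
\end{aligned}} \tag{5.1}
$$

*Proof.* Put $n=3k+j$.

*Low multipoles.* The $\ell=0,1$ modes given in KOW have rational expansions. For $2\le\ell<N$, the factors multiplying $\mathcal G^{\rm ret}$ in (3.3) and (4.1) are $y^{n_0}$ times power series over $\mathbb Q$, and $w^e$, $w^o$ are rational. By Lemma 2, these modes have weight at most $(2n-5)/3<2k$ at relative order $y^n$.

*Poles of the summand.* The coefficients in (4.1) are polynomial in $J$ and $m^2$ at each order in $y$. So Lemma 3 applies to both parities of $I/y^{n_0}$. Write

$$
I=y^{n_0}\,\Sigma\sum_{i\ge0}C_i\,y^i .
$$

Since $\Sigma=1+O(y^3)$, we have $C_j=I_j$ for $j\le2$. Hence

$$
R_n=\sigma_kW_{j,k}+\sum_{s=0}^{k-1}\sigma_s\,\langle m^{2s}C_{n-3s}\rangle . \tag{5.2}
$$

By (3.4), each bracket is regular at $\ell_0=-\frac12$. It has at most a double pole at $\ell_0=0,1$, where $\kappa$ vanishes, and at most a simple pole elsewhere. If $s\ge1$, the pole at $\ell_0=0$ is at most simple, because all the moments that occur are divisible by $J$. There are three cases.

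- At $\ell_0\ge\frac32$, Lemma 1 bounds the order of the pole of $R_n$ by $k+1$.
- At $\ell_0=1$, the terms with $s\le k-1$ have order at most $k+1$. So does $\sigma_kW_{j,k}$, because the pole of $W_{j,k}$ at $J=2$ is at most simple.
- At $\ell_0=-\frac12,0,\frac12$, the terms with $1\le s\le k-1$ have order at most $2s+1\le2k-1$. The term with $s=0$ has order at most 2.

For $k\ge2$, all these bounds are at most $2k-1$. The only poles of higher order are therefore at the three points in (2.6). There Lemma 1 gives

$$
R_n=\binom{2k}{k}\Big(-\frac{2\nu_2}{\delta}\Big)^kW_{j,k}+O(\delta^{1-2k}). \tag{5.3}
$$

*Summation.* The pole in (5.3) has order at most $2k+1$, and odd powers sum to rational numbers. By (4.3), the infinite sum is a rational polynomial in $\pi^2$ of degree at most $k$. Its $\pi^{2k}$ term comes from the coefficient of $\delta^{-2k}$ in (5.3).

Near $\ell_0=0$ we have $J=\delta+\delta^2$, and near $\ell_0=\frac12$ we have $J=\frac34+2\delta+\delta^2$. At these two points, respectively,

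$$
W_{j,k}=\frac{\rho_0}{\delta}+\varphi_0-\rho_0+O(\delta),\qquad
W_{j,k}=\frac{\rho_{3/4}}{2\delta}+\varphi_{3/4}-\frac{\rho_{3/4}}4+O(\delta).
$$

Multiplying by the $k$th power of (2.6), extracting the coefficient of $\delta^{-2k}$ and applying (4.3) gives (5.1). ∎

The orders with $k<2$ are already tabulated in KOW.

### B. First appearance of each power

For $j=0$ only the leading-order summand is needed:

| Invariant | Order | $W_{0,k}$ |
|---|---|---|
| $\Delta U$ | $y^{3k+1}$ | $e_k$ |
| $\Delta\psi$ | $y^{3k+1}$ | $\frac12e_k+(o_k-e_{k+1})/J$ |
| $\Delta\lambda_1$ | $y^{3k+3}$ | $-Je_k$ |
| $\Delta\lambda_2$ | $y^{3k+3}$ | $Je_k-e_{k+1}$ |
| $\Delta\lambda_3$ | $y^{3k+3}$ | $e_{k+1}$ |
| $\Delta\lambda^B$ | $y^{3k+7/2}$ | $-(2J+\frac12)e_k+(2+\frac1J)e_{k+1}+(2-\frac1J)o_k$ |

The expansion $P_\ell(\cos\phi)=1+J\ln\cos^2(\phi/2)+O(J^2)$ gives $e_{k+1}-o_k=O(J^2)$. Each entry is therefore a polynomial that vanishes at $J=0$, and (5.1) reduces to

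$$
t_{0,k}\,\pi^{2k}=\binom{2k}{k}(4^k-1)\zeta(2k)\left[\Big(\frac{347}{32}\Big)^kW_{0,k}\big(-\tfrac14\big)+2\Big(\frac{225}{64}\Big)^kW_{0,k}\big(\tfrac34\big)\right]. \tag{5.4}
$$

Inserting the moments of Appendix C gives the following values.

| Invariant | $t_{0,1}$ | $t_{0,2}$ | Higher $k$ |
|---|---|---|---|
| $\Delta U$ | $\frac{41}{32}$ | $\frac{2800873}{2^{18}}$ | $t_{0,3}=-\frac{27101981341}{3\cdot2^{25}}$ |
| $\Delta\psi$ | $0$ | $-\frac{1407987}{2^{19}}$ | |
| $\Delta\lambda_1$ | $-\frac{593}{256}$ | $\frac{2193373}{2^{20}}$ | $t_{0,4}=\frac{47849384934497471}{9\cdot2^{40}}$ |
| $\Delta\lambda_2$ | $\frac{1249}{1024}$ | $\frac{29225393}{2^{21}}$ | $t_{0,4}=\frac{2451925837282700461}{9\cdot2^{41}}$ |
| $\Delta\lambda_3$ | $\frac{1123}{1024}$ | $-\frac{33612139}{2^{21}}$ | $t_{0,4}=-\frac{2547624607151695403}{9\cdot2^{41}}$ |
| $\Delta\lambda^B$ | $-\frac{41}{16}$ | $-\frac{26691349}{2^{19}}$ | $t_{0,4}=-\frac{2392749397956998243}{9\cdot2^{39}}$ |

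Every entry agrees with the published coefficient [4,5], as do the four tidal $\pi^6$ terms. The $t_{0,1}$ column shows that (5.4), and hence (1.1), also holds for $k=1$.

The same formula continues past the end of the known series. For example, $\Delta U$ contains the terms

$$
\frac{5461\,\big(28472280087\cdot225^7-64\cdot29412432709\cdot347^7\big)}{14175\cdot2^{62}}\;\pi^{14}y^{22},
$$

$$
\frac{929569\,\big(128\cdot39959591850371\cdot347^8-39014608258077\cdot225^8\big)}{99225\cdot2^{78}}\;\pi^{16}y^{25}.
$$

### C. The intermediate orders

Equation (5.1) applies equally to an invariant multiplied by a power series in $y$ over $\mathbb Q$. For $g^2\Delta U$ with $k=2$, its ingredients are:

| $j$ | $W_{j,2}(-\frac14)$ | $\rho_{3/4}$ | $\varphi_{3/4}$ | $\rho_0$ | $\varphi_0$ | $t_{j,2}$ |
|---|---|---|---|---|---|---|
| 1 | $-\frac{2131}{2048}$ | $-\frac{2385}{2048}$ | $-\frac{453}{512}$ | $0$ | $0$ | $-\frac{1099386257}{2^{24}}$ |
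| 2 | $\frac{35306265}{2^{20}}$ | $\frac{1583005}{2^{18}}$ | $-\frac{1347057}{2^{18}}$ | $-8$ | $-1$ | $\frac{23434268802905}{3\cdot2^{31}}$ |

Restoring $g^{-2}=1+6y+27y^2+\cdots$ gives

$$
\Delta U\supset-\frac{23851025}{16777216}\,\pi^4y^8+\frac{22759807747673}{6442450944}\,\pi^4y^9,
$$

in agreement with Bini and Damour [3]. For $\Delta\lambda_2$, Eq. (5.1) gives $-\frac{56292563931}{536870912}\pi^4y^{10}$, in agreement with KOW.

The case $k=1$ supplies further checks, although it lies outside the theorem. For $j=2$, the pole at $\ell=\frac32$ is then also of order $2k$. It adds $\frac{1513}{480}\operatorname{Res}_{\ell=3/2}W_{2,1}$ to $t_{2,1}$. With this term included, (5.1) reproduces the $\pi^2$ coefficients of KOW at orders $y^5$ and $y^6$. These are $\frac{677}{512}$ and $-\frac{60343}{768}$ for $\Delta U$, and $\frac{20471}{1024}$ and $\frac{653629}{2048}$ for $\Delta\psi$.

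The effective-one-body potential is $a(y)=-g^{3/2}\Delta U-y(1-4y)g^{-1/2}$ [14]. In terms of the redshift coefficients, its $\pi^{2k}$ terms at orders $y^{3k+1}$, $y^{3k+2}$ and $y^{3k+3}$ are, for every $k\ge2$,

$$
-t_{0,k},\qquad -t_{1,k}+\tfrac92t_{0,k},\qquad -t_{2,k}+\tfrac92t_{1,k}-\tfrac{27}8t_{0,k}.
$$

### D. Growth at large order

For non-integer $\ell$, the singularities of $P_\ell(\cos\phi)$ nearest the origin are at $\phi=\pm\pi$. The leading singular part is $(2\sin\pi\ell/\pi)\ln(1-\phi^2/\pi^2)$. Darboux's method gives

$$
e_k\sim(-1)^{k+1}\frac{4\sin\pi\ell}{\pi^{2k+1}}\,(2k-1)! .
$$

The point $\ell=-\frac12$ therefore dominates (1.1), and for the redshift

$$
t_{0,k}\,\pi^{2k}\sim(-1)^k\,\frac{4\,(2k-1)!}{\pi^{3/2}\sqrt k}\Big(\frac{347}{2\pi^2}\Big)^k . \tag{5.5}
$$

The weight $2k$ is thus attained for all large $k$, and the subseries of these terms has zero radius of convergence. This statement concerns that subseries alone.

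## VI. Discussion

The highest powers of $\pi$ in the circular-orbit invariants come from poles of the summand at $\ell=-\frac12,0,\frac12$ and their mirror images. They are determined at all orders by $\nu_2$ and by three orders of the large-$\ell$ summand. The explicit MST expansions of the low multipoles are not needed.

Equation (5.1) gives an exact check on any future extension of these series. It also removes one unknown at each order from integer-relation reconstructions such as those of [6,7].

We have not obtained the terms of lower weight. They involve less singular parts of (5.2) and, eventually, the low multipoles. Equation (2.4) and Lemma 1 concern only the homogeneous equation, so they also apply to eccentric orbits. For those orbits the source terms would need a separate analysis.

## Appendix A: Gauge invariants

We take $\Delta\psi$, $\Delta\lambda_2$, $\Delta\lambda_3$ and $\Delta\lambda^B$ from Appendix A of KOW. For the redshift we use the standard normalisation [4], which is that of their tabulated coefficients:

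$$
\Delta U=\tfrac12g^{-3/2}h_{kk},\qquad h_{kk}=h_{tt}+2\Omega h_{t\phi}+\Omega^2h_{\phi\phi}.
$$

Radial derivatives are removed with three consequences of (2.1):

$$
\begin{gathered}
f(\vartheta-1)\mathcal K=p\mathcal H_1-\mathcal H-g\mathcal K,\qquad
(\vartheta-1)\mathcal H=\frac{z^2}{f}\mathcal H_1-f(\vartheta-1)\mathcal K,\\
\vartheta\mathcal O=2\lambda X+2\mathcal O-\frac{z^2}{f}X .
\end{gathered}
$$

On the equator, $Y_{,\theta\theta}=(m^2-J)Y$ and $Y_{,\theta\theta\theta}=(m^2-J+1)Y_{,\theta}$. The even part of $h_{kk}$ is $C\mathcal S/r_0$. For the spin precession we find

$$
\begin{aligned}
\Delta\psi^{\rm even}&=\frac{C}{2r_0f\sqrt g}\big\{g(p-m^2)\mathcal H_1+y\mathcal S\big\},\\
\Delta\psi^{\rm odd}&=\frac{C_oY_{,\theta}}{r_0}\sqrt{\frac gy}\,\Big\{\Big(\lambda-\frac{m^2y}f\Big)X+\frac{1-4y}g\,\mathcal O\Big\}.
\end{aligned}
$$

In $\Delta\lambda_2$, the $\theta$ derivatives and the $h_{\theta\theta}$ term combine into $(m^2-J)h_{kk}$. In $\Delta\lambda_3$, the first-derivative terms are those of $\Delta\psi$. After these are eliminated, the remaining terms are multiples of $h_{kk}$. For the magnetic invariant,

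$$
\begin{aligned}
\Delta\lambda^{B,\rm even}=\frac{\Omega C}{2\sqrt f\,r_0^2}\Big\{&\frac gf(m^2-p)\mathcal H_1+(J-m^2-1)\mathcal K\\
&+\Big[\frac{m^2-J}g+\frac gf-2-\frac{y(5-9y)}{g^2}\Big]\mathcal S\Big\},\\
\Delta\lambda^{B,\rm odd}=-\frac{C_oY_{,\theta}}{2\sqrt f\,r_0^3}\Big\{&2\Big[\lambda(1-4y)+\frac{m^2y^2}f\Big]X\\
&+\Big[2(1-4y)-\frac{2y(1-y)}{g^2}+\frac{2ym^2-J(1-y)}g\Big]\mathcal O\Big\}.
\end{aligned}
$$

For any functional $\mathcal B$, the two-sided average amounts to

$$
\frac{C\mathcal B}{2r_0}\to\frac{y\,w^e}{\sqrt g}\,\frac{\mathcal B\mathcal G\mathcal S^{\mathsf T}}{\kappa D},\qquad
\frac{C_oY_{,\theta}\,\mathcal B}{r_0}\to-\frac{y^{3/2}w^o}{\sqrt g}\,\frac{\mathcal B\mathcal G\mathcal O^{\mathsf T}}{\kappa}.
$$

These replacements give (4.1).

## Appendix B: Post-Newtonian expansion of the summand

Put $V=f(J-6x)-z^2$. Equations (2.1) and (2.2) imply

$$
\mathcal G_{12}=\tfrac12f(1+\vartheta)\mathcal G_{11},\qquad
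\mathcal G_{22}=f\vartheta\mathcal G_{12}-V\mathcal G_{11},\qquad
f(\vartheta-1)\mathcal G_{22}=2V\mathcal G_{12}.
$$

Solving through second order gives

$$
\mathcal G_{11}=1+\frac{J+4}{J}x+\frac2Tz^2+\frac{6(J^2+2J+12)}{JT}x^2+\frac{6(J+3)}{JT}xz^2+\frac{6}{TT'}z^4+\cdots .
$$

Up to $O(y^3)$, the scalars (3.3) are then

$$
\begin{aligned}
U_e={}&1-y\Big[1+\frac{2(7p+3)m^2}{pT}\Big]\\
&+y^2\Big[\frac{p(4p+11)}{\lambda T}+\frac{(2p^2+17p+6)m^2}{p^2T}+\frac{(38p^2-98p+165)m^4}{\kappa TT'}\Big],\\[4pt]
A_e={}&\frac1{2p}-y\Big[\frac3{2\lambda}+\frac{3(7-2p)m^2}{2\kappa T}\Big]\\
&+y^2\Big[\frac{6(3p+2)}{\lambda T}-\frac{3(5p^2-14p-6)m^2}{p\kappa T}+\frac{15(p-8)m^4}{\kappa TT'}\Big],\\[4pt]
K_e={}&-1-y\Big[\frac3{2\lambda}+\frac{3(3+6p-4p^2)m^2}{2\kappa T}\Big]\\
&-y^2\Big[\frac{p(4p+11)}{\lambda T}-\frac{(4p^3+15p^2+20p+6)m^2}{p\kappa T}+\frac{5(15+8p-2p^2)m^4}{\kappa TT'}\Big],\\[4pt]
U_o={}&-\frac2p+y\Big[\frac{2\lambda}{p^2}+\frac{(4p+11)m^2}{\kappa T}\Big]\\
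&+y^2\Big[\frac{8\lambda(p+3)}{p^2T}+\frac{(4p^2-19p+30)m^2}{p\kappa T}+\frac{(4p+66)m^4}{\kappa TT'}\Big],\\[4pt]
A_o={}&\frac3{2\kappa}+y\Big[-\frac2{p^2}+\frac{5m^2}{\kappa T}\Big]\\
&+y^2\Big[-\frac{10(p+3)}{p^2T}+\frac{(2p+18)m^2}{p\kappa T}+\frac{21m^4}{\kappa TT'}\Big].
\end{aligned}
$$

The poles at $\lambda=0$ and $T=0$ are simple, and those at $p=0$ are at most double. Together with the factor $J$ in the moments, this gives the properties of $W_{j,k}$ used in Sec. V.

## Appendix C: Angular moments

Legendre's equation gives, starting from $e_0=1$,

$$
(2k+2)\,e_{k+1}=\sum_{i=0}^k\left[J\binom{2k+1}{2i}-\binom{2k+2}{2i-1}\right]e_i,\qquad
\sum_{i=0}^k\binom{2k}{2i}o_i=Je_k-e_{k+1}.
$$

The first few moments are $e_1=o_0=J/2$, $e_2=J(3J-2)/8$ and $o_1=J(J-2)/8$. At the two half-integer points they take the following values.

| $k$ | $d$ | $2^d\,e_k(-\frac14)$ | $2^d\,e_k(\frac34)$ |
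|---|---|---|---|
| 1 | 3 | −1 | 3 |
| 2 | 7 | 11 | 3 |
| 3 | 10 | −173 | 159 |
| 4 | 15 | 22931 | −20157 |
| 5 | 18 | −1319183 | 1228029 |
| 6 | 22 | 233526463 | −222891321 |
| 7 | 25 | −29412432709 | 28472280087 |
| 8 | 31 | 39959591850371 | −39014608258077 |
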